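\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\heading}[2]{\par\medskip\noindent\textsc{#1}: \emph{#2}\par\smallskip}

\title{Every minor-minimal apex obstruction\\ has fewer than 500 vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is \emph{apex} if it can be made planar by removing at most one vertex.
There are finitely many minor-minimal non-apex graphs, but the known upper bound on their order is a tower of exponentials.
We prove that each of them has fewer than $500$ vertices.
We also prove that a graph is apex if and only if any $25$ or fewer of its Kuratowski subgraphs have a common vertex.
\end{abstract}

\section{Introduction}

A vertex $v$ is an \emph{apex} of a graph $G$ if $G-v$ is planar, and $G$ is an \emph{apex graph} if it is planar or has an apex.
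By the graph minor theorem \cite{RS}, only finitely many graphs are minor-minimal among the non-apex graphs. These are the \emph{apex obstructions}, and listing them is an old open problem.
A basic difficulty is to know where a search for them may stop.
We prove that every apex obstruction has fewer than $500$ vertices (Theorem~\ref{main}).

Parts of the list are known.
Jobson and K\'ezdy \cite{JK} found all the obstructions of connectivity at most two and reported $401$ obstructions in total.
Lipton et al.\ \cite{Li} showed that no obstruction is $6$-connected.
By computer search, Pavelescu, Pavelescu and Potter \cite{PPP} found all the obstructions with at most $12$ vertices or at most $26$ edges.
None of these results limits the order of a $3$-connected obstruction.

The general theory of graph minors gives a limit in principle.
Adler, Grohe and Kreutzer \cite{AGK} proved that the list is computable.
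Sau, Stamoulis and Thilikos \cite{SST} bounded the order of the obstructions for the graphs within $k$ vertex deletions of any minor-closed class.
For apex graphs their bound is a tower of exponentials involving unspecified constants and the function of the Unique Linkage Theorem.
We know of no earlier numerical bound.

Our proof uses neither tree-width nor a computer.
It also characterizes apex graphs without reference to the list: a graph is apex exactly when any $25$ or fewer of its Kuratowski subgraphs share a vertex (Theorem~\ref{helly}).
We do not determine the list itself. The bound $500$ is beyond exhaustive search and is presumably far from sharp.

The proof starts from an idea of \cite{JK}, which is to certify that a graph is not apex by a few Kuratowski subgraphs with no common vertex.
After the preparations in Sections~\ref{prelim} and~\ref{simple}, we find in Section~\ref{frame} a subdivision of $K_{3,3}$ that splits into at most $24$ paths, each missed by some Kuratowski subgraph.
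Every edge of a large matching is then \emph{critical} for one of these paths: deleting the path and contracting the edge leaves a planar graph.
Section~\ref{critical} shows that no path has six disjoint critical edges, and Section~\ref{count} turns this into the bound.
Section~\ref{hellysec} gives the characterization.

We borrow two other ideas.
The rerouting of paths through bridges goes back to Tutte \cite{Tu}.
M\"obius ladders, which govern the critical edges, appear in the classifications of almost planar graphs by Wagner \cite{Wa} and Gubser \cite{Gu}, and their bridges are central to the work of Bokal, Oporowski, Richter and Salazar \cite{BORS} on crossing-critical graphs.

\section{Preliminaries}\label{prelim}

Graphs are finite and simple. We sometimes identify a path with its vertex set.
A \emph{Kuratowski subgraph} is a subgraph that is a subdivision of $K_5$ or $K_{3,3}$.
In a subdivision of a $3$-connected graph, the \emph{branch vertices} are those of degree at least three, and the \emph{segments} are the paths that replace the edges.
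For vertices $u,v$ of a path $S$, we write $S[u,v]$ for the subpath between them. A round bracket excludes the corresponding end.

Let $K$ be a subgraph of a graph $G$.
A \emph{$K$-bridge} is either an edge outside $K$ with both ends in $K$, or a component of $G-V(K)$ together with its edges to $K$.
Its vertices in $K$ are its \emph{attachments}, and the others are its \emph{inner vertices}.
We write $|B|$ for the number of inner vertices of a bridge $B$.
Two bridges with all their attachments on a cycle \emph{overlap} on it if they have three common attachments, or if four distinct vertices in cyclic order are attachments of the one and the other alternately.
In a plane drawing, a bridge attached only to ends of one edge of $K$ can be redrawn close to that edge, on either side of it.

A \emph{ladder} is a cycle, called the \emph{rim}, together with at least three pairwise crossing chords, called the \emph{rungs}.
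Thus a ladder is a subdivided M\"obius ladder whose rungs are single edges.
Ladders are non-planar, and a ladder with three rungs is a subdivision of $K_{3,3}$.

We use the following known results.
\begin{enumerate}
\item[(P1)] An apex obstruction that is not $3$-connected has at most $16$ vertices. This is read off from the classification in \cite{JK}.
\item[(P2)] Every $3$-connected non-planar graph other than $K_5$ contains a cycle with three pairwise crossing chords (Kelmans \cite{Ke}, Thomassen \cite{Th}).
\item[(P3)] Let $\Theta$ be a subdivision of a $3$-connected planar graph, so that its facial cycles do not depend on the drawing. A connected graph containing $\Theta$ is planar if and only if the $\Theta$-bridges can be assigned to faces so that each bridge can be drawn in its face and no two bridges in the same face overlap on its boundary (see \cite[Chapter~2]{MT}).
\item[(P4)] Every graph $H$ has a vertex set $W$ such that a maximum matching has $|W|+\sum_D\lfloor |V(D)|/2\rfloor$ edges, where $D$ ranges over the components of $H-W$ (the Tutte--Berge formula; see \cite{LP}).
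\item[(P5)] A planar graph with $p\ge4$ vertices and $t$ triangles has at most $2p-4+t/2$ edges. This follows from Euler's formula.
\end{enumerate}

In view of (P1), \emph{throughout Sections~\ref{simple}--\ref{count} the graph $G$ is a $3$-connected apex obstruction.}

\section{Simple observations}\label{simple}

A set $X\subseteq V(G)$ is \emph{avoidable} if $G-X$ is non-planar. Every set of at most one vertex is avoidable.
If $X$ is avoidable, an edge $e$ of $G-X$ is \emph{critical for $X$} if $(G-X)/e$ is planar.

\begin{lemma}\label{ladder}
Let $X$ be avoidable, and let $F$ be a matching of edges critical for $X$.
\begin{enumerate}
\item[(i)] Every Kuratowski subgraph of $G-X$ contains both ends of every edge of $F$.
\item[(ii)] If $|F|\ge3$, then $G-X$ contains a subdivision of $K_{3,3}$.
\item[(iii)] If $|F|\ge4$, then $F$ is the set of rungs of a ladder in $G-X$.
\end{enumerate}
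\end{lemma}

\begin{proof}
(i) If $v$ is an end of $f\in F$, then $G-X-v$ is a subgraph of the planar graph $(G-X)/f$.

Let $Q$ be a Kuratowski subgraph of $G-X$. For $f\in F$ the graph $(Q+f)/f$ is planar. Hence an edge of $F$ that belongs to $Q$ is a whole segment. Also, if $vw\in F$ and $v$ is interior to a segment, then $w$ is not on that segment.

(ii) Suppose $Q$ is a subdivision of $K_5$ with branch vertices $a,b,c,d,e$. Some edge $vw\in F$ has an end $v$ interior to a segment, say the one from $a$ to $b$. By contracting along a segment we may assume that $w=c$. Then $\{v,d,e\}$ and $\{a,b,c\}$ are the sides of a $K_{3,3}$ minor. Since $K_{3,3}$ is cubic, this gives a subdivision.

(iii) Choose a subdivision $Q$ of $K_{3,3}$ in $G-X$ containing as many edges of $F$ as possible. Let its sides be $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$.
Some $f=vw\in F$ has an end $v$ interior to a segment, say $a_1b_1$.
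The vertex $w$ is not interior to a segment at $a_1$ or $b_1$, for then $(Q+f)/f$ would have a $K_{3,3}$ minor.
So we may assume that $w$ lies on the segment $a_2b_2$.
Let $C$ be the cycle of $Q$ through $a_1,b_1,a_3,b_2,a_2,b_3$ in this order.

If $w=b_2$, then the segment $a_1b_2$ is not in $F$, and exchanging it for $f$ improves $Q$. Similarly $w\ne a_2$.
Hence $f$ crosses the three segments outside $C$ and can be exchanged for any one of them. By the choice of $Q$, all three belong to $F$.

These three edges cover the branch vertices of $Q$. So the same argument applies to every other edge of $F$, and shows that it is a chord of $C$ crossing all three.
Finally, if $g,g'$ are two such edges, exchange one of the three for $g$ and apply the argument to $g'$. It follows that $g'$ crosses $g$.
\end{proof}

Let $K$ be a ladder in $G$. A $K$-bridge is \emph{local} if its attachments lie on one segment.
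A bridge $B$ \emph{spans} a vertex $x$ if some segment $S$ of the rim contains attachments $u,v$ of $B$ with $x\in S(u,v)$.
In that case we can \emph{reroute}: replace $S[u,v]$ by a shortest $uv$-path in $B$ whose interior avoids $K$.
The result is a ladder $K'$ that has the same rungs and avoids $x$.

\begin{lemma}\label{reroute}
In this situation every non-local $K$-bridge $B'\ne B$ is contained in a non-local $K'$-bridge. If $x$ is an attachment of $B'$, then $x$ is an inner vertex of that $K'$-bridge.
\end{lemma}

\begin{proof}
If $B'$ has no attachment in $S(u,v)$, it is unchanged. Otherwise it is part of the $K'$-bridge containing $S(u,v)$. That bridge is attached to $u$, to $v$, and to an attachment of $B'$ outside $S$.
\end{proof}

\begin{lemma}\label{nolocal}
Let $\mathcal B$ be a set of local $K$-bridges. Suppose that every bridge attached to a vertex spanned by a member of $\mathcal B$ belongs to $\mathcal B$. Then $\mathcal B=\varnothing$.
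\end{lemma}

\begin{proof}
Suppose not. Since $G$ is simple and $3$-connected, every local bridge spans a vertex.
Take a maximal non-empty subpath $S(u,v)$ of a segment $S$ all of whose vertices are spanned by members of $\mathcal B$.
Every bridge attached to $S(u,v)$ is in $\mathcal B$ and spans neither $u$ nor $v$, so its attachments lie in $S[u,v]$.
Thus $\{u,v\}$ is a $2$-cut, a contradiction.
\end{proof}

\section{A Kuratowski subgraph with at most 24 avoidable parts}\label{frame}

We first choose a Kuratowski subgraph whose bridges are well behaved.

\begin{lemma}\label{choice}
There is a ladder $K$ in $G$ with three rungs such that
\begin{enumerate}
\item[(i)] no $K$-bridge is local, and
\item[(ii)] if a bridge $B$ spans an attachment of another bridge $B'$, then $|B|>|B'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), $G$ contains a ladder with three rungs. For each such ladder, list the positive values $|B|$ of its non-local bridges in non-increasing order. Choose $K$ so that this list is lexicographically greatest.

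Suppose $B$ spans an attachment of a non-local bridge $B'\ne B$, and that $B$ is local or $|B|\le|B'|$. Reroute through $B$.
By Lemma~\ref{reroute}, every non-local bridge larger than $B'$ is contained in a non-local bridge of the new ladder, and $B'$ is contained in a strictly larger one. The list increases, a contradiction.

Lemma~\ref{nolocal}, applied to the set of all local bridges, now gives (i). Then (ii) follows from the previous paragraph.
\end{proof}

Fix such a ladder $K$. An edge of $G$ is \emph{tame} if it has no end in $K$, or if it is an edge of $K$ neither of whose ends is a branch vertex.

\begin{lemma}\label{split}
The interior of each segment $S$ of the rim of $K$ can be split into three consecutive avoidable subpaths $L,M,R$, possibly empty, such that one of the following holds.
\begin{enumerate}
\item[(i)] $M$ is empty, or one bridge spans every vertex of $M$.
\item[(ii)] Neither $L$ nor $R$ has two disjoint tame critical edges.
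\end{enumerate}
\end{lemma}

\begin{proof}
Order $S$ from its end $a$ to its end $b$.

\heading{Case 1}{For each $v\in S(a,b)$ spanned by no bridge, $S(a,v]$ or $S[v,b)$ is avoidable.}

Let $L$ be the longest avoidable initial subpath of $S(a,b)$. Let $R$ be the longest avoidable terminal subpath of $S(a,b)-L$, and let $M$ be the rest. Every vertex of $M$ is spanned.

Suppose $M$ is non-empty, with first vertex $x$. Among the bridges spanning $x$, choose $B$ so that its last attachment $v$ on $S$ is as late as possible.
If $v\in M$, then some bridge $B'$ spans $v$. By the choice of $B$, the bridge $B'$ does not span $x$, so it has an attachment in $S[x,v)$.
Each of $B,B'$ then spans an attachment of the other, contrary to Lemma~\ref{choice}(ii).
Hence $B$ spans all of $M$. Rerouting shows that $M$ is avoidable, and (i) holds.

\heading{Case 2}{Some $v\in S(a,b)$ is spanned by no bridge, and both $G-S(a,v]$ and $G-S[v,b)$ are planar.}

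Put $L=S(a,v)$, $M=\{v\}$ and $R=S(v,b)$. Since $G-v$ is non-planar, $L$ and $R$ are non-empty.
The graph $\Theta=K-S(a,b)$ is a subdivision of $K_4$ in which $a$ and $b$ are interior to disjoint segments.

Since $v$ is not spanned, $L$ and $R$ lie in different $\Theta$-bridges $A_L,A_R$ of $G-v$.
Each other $\Theta$-bridge of $G-v$ comes from a $K$-bridge with no attachment in $L\cup R$, by deleting $v$ if it is an attachment. Call these bridges \emph{old}. Each has at least two attachments.

Fix a first plane drawing, of $G-v-R$, and a second, of $G-v-L$.
In the first, $A_L$ lies in a face $F_a$ of $\Theta$ incident with $a$. In the second, $A_R$ lies in a face $F_b$ incident with $b$.
These faces are distinct, and their boundaries meet in one segment $S'$ of $\Theta$. It contains neither $a$ nor $b$, so it is also a segment of $K$.

Assign $A_L$ to $F_a$ and $A_R$ to $F_b$.
If all attachments of an old bridge lie on one segment of the boundary of $F_b$, assign it as in the second drawing. Assign the other old bridges as in the first.
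An old bridge whose attachments are not on one segment of $\Theta$ has only one possible face, so its assignment agrees with both drawings. Bridges confined to different segments do not overlap.
Consequently the only possible overlap within a face is between $A_L$ and an old bridge confined to $S'$.
By (P3) such an overlap occurs, because $G-v$ is non-planar.

Let $B$ be the corresponding $K$-bridge. It has attachments $w,w'$ on $S'$, and $A_L$ has an attachment $x\in S'(w,w')$. Since $B$ is not local, it is also attached to $v$.
In $G-R$, therefore, $A_L$ and $B$ belong to a single $\Theta$-bridge.
This bridge is attached to $a$ and $x$, so it could only be drawn in $F_a$.
But it contains an $ax$-path in $A_L$ and a disjoint $ww'$-path in $B$, whose ends alternate around $F_a$.
Hence $R$ is avoidable.

This configuration survives the contraction of any tame edge of $G-R$, except possibly $wx$ and $xw'$. So $R$ does not have two disjoint tame critical edges.
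The argument for $L$ is symmetric, and (ii) holds.
\end{proof}

Apply Lemma~\ref{split} to the six segments of the rim.
The resulting non-empty subpaths, together with the six branch vertices taken singly, are the \emph{parts} of $K$.
They partition $V(K)$ into at most $24$ connected avoidable sets.
A part $M$ as in Lemma~\ref{split}(i) is a \emph{spanned part}.
An edge is \emph{admissible} if it has no end in $K$, or if it is an edge of the rim with both ends in one part. Admissible edges are tame.

\begin{lemma}\label{charge}
Every admissible edge is critical for some part that is not a spanned part.
\end{lemma}

\begin{proof}
Let $e$ be admissible. The graph $G/e$ has an apex. The image of $K$ in $G/e$ is non-planar, so this apex is the image of a vertex in some part $X$.
If $e$ had an end in $X$, it would have both ends there, and $G-X$ would be planar.
Thus $e$ is an edge of $G-X$, and $(G-X)/e$ is planar.

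Suppose $X$ is a spanned part, and reroute to obtain a ladder $K'$ avoiding $X$.
A tame edge with both ends in $K'$ is an edge of $K'$ that is not incident with a branch vertex. So the image of $K'$ in $(G-X)/e$ is non-planar, a contradiction.
\end{proof}

\section{A connected set has at most five disjoint critical edges}\label{critical}

Lemma~\ref{charge} used that contracting an edge of $G$ creates an apex. The next proposition uses that deleting an edge does so too.

\begin{proposition}\label{five}
Let $Y$ be a non-empty avoidable set such that $G[Y]$ is connected. Then $Y$ does not have six pairwise disjoint critical edges.
\end{proposition}

\begin{proof}
Suppose $F$ is a matching of six critical edges.
Enlarge $Y$ to a maximal connected avoidable set. By Lemma~\ref{ladder}(i), the enlarged set still misses the ends of the edges in $F$, so these edges remain critical.
Put $H=G-Y$, and let $T$ be the set of vertices of $H$ with a neighbor in $Y$.
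Then $|T|\ge3$ by $3$-connectivity, and $H-t$ is planar for each $t\in T$ by maximality.

By Lemma~\ref{ladder}(iii), $H$ contains a ladder $J$ with rungs $F$. We call the $J$-bridges of $H$ the \emph{$H$-bridges}.
Choose $J$ to maximize the total number of inner vertices of the non-local $H$-bridges, and let $C$ be its rim.

Every ladder in $H$ contains $T$. So $T\subseteq V(C)$, and no $H$-bridge spans a vertex of $T$.
The $J$-bridges of $G$ are therefore the $H$-bridges and one bridge with inner vertex set $Y$.
By Lemma~\ref{reroute} and the choice of $J$, no local $H$-bridge spans an attachment of a non-local one.
Lemma~\ref{nolocal} shows that no $H$-bridge is local.

Identify $C$ with the circle $\mathbb R/12\mathbb Z$ so that the rung $f_j$ joins the points $j$ and $j+6$. Intervals denote arcs of $C$.
Let $Q_j$ be the cycle formed by $f_j$, $f_{j+1}$ and the arcs $[j,j+1]$ and $[j+6,j+7]$. Subscripts are taken modulo $6$.

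A \emph{skeleton} is obtained from $J$ by deleting at most two rungs and then deleting the interior $(\alpha,\beta)$ of one rim segment of the remaining ladder.
A skeleton is a subdivision of a $3$-connected planar graph.
It has two \emph{long faces}, bounded by $[\beta,\beta+6]\cup f_\beta$ and by $[\alpha-6,\alpha]\cup f_\alpha$.
Every other face is bounded by two consecutive remaining rungs and the two arcs between them.

\heading{Step 1}{Each $H$-bridge has all its attachments on exactly one cycle $Q_j$. The $H$-bridges belonging to $Q_j$ can be drawn together in a disc bounded by $Q_j$.}

Let $u,u'$ be attachments of an $H$-bridge, with $u<u'\le u+6$, and suppose that no $Q_j$ contains both. Then each of $(u,u')$ and $(u',u+6)$ contains an integer.

If $(u,u')$ contains at most three integers, replace $[u,u']$ by a path through the bridge. At least three rungs survive, so we obtain a ladder in $H$ missing an end of an edge of $F$. This contradicts Lemma~\ref{ladder}(i).

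Otherwise choose an integer $k$ with $k\pm1\in(u,u')$. Then $u\in(k-5,k-1)$ and $u'\in(k+1,k+5)$.
In the skeleton obtained by deleting $f_k$ and $(k-1,k+1)$, the vertices $u,u'$ lie on no common face. So $H$ stays non-planar when the vertex $k$ is deleted, again contradicting Lemma~\ref{ladder}(i).

Thus any two attachments lie on a common $Q_j$, and it follows that all of them do. As the bridge is not local, its attachments lie neither on one rung nor on one arc of $Q_j$. In particular $j$ is unique.

Now draw the planar graph obtained from $H$ by deleting the vertex $j+3$. In the corresponding skeleton, $Q_j$ bounds a face, and every other face meets $Q_j$ in at most one rung or one arc. So all the $H$-bridges belonging to $Q_j$ are drawn in that face.

\heading{Step 2}{For each $i$ there is a vertex $y$ of $C$ such that, up to the symmetries $x\mapsto x+6$ and $x\mapsto 2i-x$ of the circle, one of the following holds.}
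\begin{enumerate}
\item[(a)] $T$ misses $(i+7,i+11)$. Modulo $6$, it meets both $(i-1,i+2)$ and $(i-2,i+1)$.
\item[(b)] $y\in[i-1,i)$, $\;T-y\subseteq(y,i+7]$, and $T$ meets $(y,i+1)\cup(i+6,i+7]$.
\item[(c)] $y\in[i-1,i)$ and $T-y\subseteq\{i+1\}\cup[i+5,i+6]$.
\item[(d)] $y\in[i-1,i)$, $\;T-y\subseteq(y,i+2]\cup[i+7,i+8]$, and $T$ meets $(y,i+2)\cup[i+7,i+8)$.
\end{enumerate}

Let $y$ be an apex of $G-f_i$, and fix a plane drawing of $G-f_i-y$.
Since $J-f_i$ is a ladder, $y$ lies on $C$ and is not spanned by an $H$-bridge. Since $G$ is not apex, $y$ is not an end of $f_i$.
Let $\alpha$ be the largest integer less than $y$, and $\beta$ the smallest integer greater than $y$.
We show that if (a)--(d) all fail, then the drawing can be modified to include $f_i$. This would make $y$ an apex of $G$.

\heading{Case 1}{$f_i\notin\{f_\alpha,f_\beta\}$.}

Let $\Theta$ be the skeleton obtained by deleting $f_i$, the rung at $y$ if there is one, and $(\alpha,\beta)$.
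The cycle $D=(Q_{i-1}\cup Q_i)-f_i$ bounds a face of $\Theta$, which we call the inside of $D$.
Erase the $H$-bridges belonging to $Q_{i-1}$ and $Q_i$.
If the inside of $D$ can be emptied, then by Step 1 we can draw $f_i$ and the erased bridges there.

Let $A_Y$ be the $\Theta$-bridge containing $Y$, and consider any other $\Theta$-bridge inside $D$.
It is not an $H$-bridge of a cycle $Q_j$ contained in $\Theta$, since such a bridge has an attachment outside $D$.
So its attachments lie in $[\alpha,\beta]$ modulo $6$. This set meets $D$ only in the ends of at most one rung, and the bridge can be moved out of $D$ across that rung.

Hence $A_Y$ lies inside $D$, and its attachments are not confined to one rung.
It follows that $T\subseteq V(D)\cup(\alpha,\beta)$. The arc $(\alpha,\beta)$ lies in one of $(i+1,i+5)$ and $(i+7,i+11)$, and $T$ misses the other.

The bridge $A_Y$ has an attachment that is not on $f_{i-1}$, and so lies in $(i-1,i+1]$ modulo $6$.
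Suppose this attachment is not in $T$. Then it lies in $[\alpha,\beta]$ modulo $6$, so it is on $f_{i+1}$, and $T$ meets one of the arcs $(\alpha,y)$ and $(y,\beta)$. That arc is part of $A_Y$, so it must start at an end of $f_{i+1}$ and lie in $(i+1,i+2)$ modulo $6$.
In either event $T$ meets $(i-1,i+2)$ modulo $6$. By symmetry it meets $(i-2,i+1)$ modulo $6$, and (a) holds.

\heading{Case 2}{$f_i\in\{f_\alpha,f_\beta\}$.}

By symmetry assume $\beta=i$, so that $y\in[i-1,i)$.
Let $\Theta$ be the skeleton obtained by deleting $f_i$, the rung at $y$ if there is one, and $(\alpha,i+1)$.
The two faces of $\Theta$ at the vertex $i+1$ are the inside of $Q_{i+1}$ and the long face $\Phi$ bounded by $[i+1,i+7]\cup f_{i+1}$. Neither is incident with $\alpha$.
The arc $P=(y,i+1)$ is drawn in one of these two faces.
Erase the $H$-bridges belonging to $Q_i$ and $Q_{i+1}$.

Suppose $Y$ is drawn inside $Q_{i+1}$. Then $T-y\subseteq P\cup V(Q_{i+1})$. Either (d) holds, or $T-y$ consists of ends of $f_{i+2}$ and we move $Y$ across that rung.
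So we may assume that $Y$ is not inside $Q_{i+1}$.
If $Y$ is in $\Phi$, then $T-y\subseteq(y,i+7]$, and we may assume that $T$ misses $P\cup(i+6,i+7]$, as otherwise (b) holds.
Wherever $Y$ is drawn, $T$ now misses $P$.

Let $A$ be the $\Theta$-bridge containing $P$. Its attachments are $i+1$ and possibly some vertices of $[i+5,i+6]$.
If $i+1$ is its only attachment, redraw $A$ in $\Phi$ immediately next to $f_{i+1}$. Otherwise $A$ already lies in $\Phi$.
The inside of $Q_{i+1}$ is now empty.

Consider the angle in $\Phi$ at the vertex $i+1$ between $P$ and $f_{i+1}$.
If an edge lies in this angle, then it leads to $Y$, and $A$ was not redrawn, so $A$ has an attachment $w\in[i+5,i+6]$.
A path in $A$ from $i+1$ to $w$, together with $[w,i+7]$ and $f_{i+1}$, encloses $Y$. This gives (c).

Otherwise follow $C$ from $i$ to $i+1$, cross $f_{i+1}$, and follow $C$ back from $i+7$ to $i+6$.
On the side of this path that contains the empty angle, no edge is attached to an interior vertex of the path.
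Draw $f_i$ along that side. Now $Q_i$ and $Q_{i+1}$ both bound faces, and Step 1 allows us to restore the erased bridges.
This completes Step 2.

\heading{Step 3}{After a rotation of the labels, $T\subseteq[0,3]\cup[6,9]$.}

This is immediate if (d) holds for some rung. Otherwise (a)--(c) show that, for every integer $j$, the set $T$ misses $(j,j+4)$ or $(j+6,j+10)$.

Suppose $t,t'\in T$ with $3<t'-t\le6$. The interval $(t-4,t'-6)$ has length greater than one, so it contains an integer $j$. Then $t\in(j,j+4)$ and $t'\in(j+6,j+10)$, a contradiction.
So any two points of $T$ are at distance at most $3$ on a circle of length $12$. Hence $T$ lies in an arc $[t,t']$ with $t,t'\in T$ and $t'-t\le3$.

Put $m=\lfloor t\rfloor$. If $t'>m+3$, then $t\in(m-3,m+1)$ and $t'\in(m+3,m+7)$, which is the same contradiction with $j=m-3$. Thus $T\subseteq[m,m+3]$.

\heading{Step 4}{The final contradiction.}

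Apply Step 2 to $f_4$. Since $T$ misses $(3,6)$ modulo $6$, outcome (a) is impossible.

Suppose $y\in[3,4)$. Outcomes (b) and (d) require a vertex of $T$ in $(3,6)$ modulo $6$, and (c) gives $|T|\le2$. The case $y\in[9,10)$ is the same.

Suppose $y\in(4,5]$, so that $y\notin T$ and the reflected outcomes apply.
Outcome (c) gives $|T|\le1$. Outcome (d) gives $T\subseteq V(Q_2)$. Outcome (b) gives $9\in T\subseteq\{9\}\cup[0,3]$.
The case $y\in(10,11]$ differs by the rotation through $6$. Altogether,
\[
T\subseteq V(Q_2),\quad\text{or}\quad 9\in T\subseteq\{9\}\cup[0,3],\quad\text{or}\quad 3\in T\subseteq\{3\}\cup[6,9].
\]
The reflection $x\mapsto3-x$ preserves $[0,3]\cup[6,9]$ and takes $f_4$ to $f_5$. So Step 2 applied to $f_5$ gives
\[
T\subseteq V(Q_0),\quad\text{or}\quad 6\in T\subseteq\{6\}\cup[0,3],\quad\text{or}\quad 0\in T\subseteq\{0\}\cup[6,9].
\]
The only non-empty sets satisfying both lines are $\{0,9\}$ and $\{3,6\}$. This contradicts $|T|\ge3$.
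\end{proof}

\section{The final count}\label{count}

\begin{theorem}\label{main}
Every apex obstruction has fewer than $500$ vertices.
\end{theorem}

\begin{proof}
By (P1) it suffices to treat the $3$-connected obstruction $G$. Let $K$ and its parts be as in Section~\ref{frame}, and put $k=|V(K)|$.
Let $N_0$ be a maximum matching of $G-V(K)$, and let $N_1$ be a maximum matching of admissible rim edges. Put $N=N_0\cup N_1$.
The admissible rim edges form at most $24$ disjoint paths covering $V(K)$. So there are at least $k-24$ such edges, and
\begin{equation}\label{eqk}
k\le 2|N_1|+24 .
\end{equation}

\heading{Step 1}{Every vertex $y$ satisfies $4|N|+d_G(y)\le429$.}

By Lemma~\ref{charge}, we can assign each edge of $N$ to a part for which it is critical, without using spanned parts. Let $n_X$ be the number of edges assigned to the part $X$. Proposition~\ref{five} gives $n_X\le5$.

For each part $X$ choose a Kuratowski subgraph $K_X$ of $G-X$.
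If $X$ is a spanned part, obtain $K_X$ from $K$ by rerouting. If $n_X\ge3$, take a subdivision of $K_{3,3}$, using Lemma~\ref{ladder}(ii).
Let $d_X$ be the number of edges at $y$ that belong to $K_X$ but not to $K$. Then
\[
4n_X+d_X\le
\begin{cases}
23&\text{for every part},\\
2&\text{for a spanned part},\\
8&\text{for a part $L$ or $R$ as in Lemma~\ref{split}(ii)}.
\end{cases}
\]
The parts in the interior of one rim segment therefore contribute at most $23+2+23=48$ under outcome (i) of Lemma~\ref{split}, and at most $8+23+8=39$ under outcome (ii).

Every vertex of $G$ is missed by $K$ or by some $K_X$. The union of these subgraphs is therefore not apex, so it is all of $G$.
Hence $d_G(y)\le3+\sum_X d_X$, and
\[
4|N|+d_G(y)\le 3+6\cdot23+6\cdot48=429 .
\]

\heading{Step 2}{No vertex $v\notin V(K)$ of degree three is adjacent to both ends of an admissible rim edge.}

Suppose $v$ is adjacent to both ends of the admissible edge $uw$ in the part $X$. Let $z$ be an apex of $G-uw$. Then $z\notin\{u,w\}$.
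If $z\ne v$, then $vu$ and $vw$ are consecutive around $v$ in a plane drawing of $G-uw-z$. We can draw $uw$ alongside them, so $G-z$ is planar, a contradiction.
If $z=v$, then $G-X-v$ is planar. As $v$ has at most one neighbor outside $X$, the graph $G-X$ is planar too, again a contradiction.

\heading{Step 3}{Some vertex $y$ satisfies $|V(G)|\le 2k+3|N_0|+22+d_G(y)$.}

Let $g$ be a rung of $K$, and let $y$ be an apex of $G-g$.
Apply (P4) to $G-V(K)$ to obtain a set $W$. Let $I$ be the set of isolated vertices of $G-V(K)-W$.
A component of this graph with $p\ge2$ vertices satisfies $p\le3\lfloor p/2\rfloor$. Therefore
\begin{equation}\label{eqn}
|V(G)|\le k+|W|+3(|N_0|-|W|)+|I| .
\end{equation}

Let $I'$ consist of the vertices of $I$ that are neither equal nor adjacent to $y$. Since $I$ is independent, $|I|\le|I'|+d_G(y)$.
Form a graph $\Gamma$ on $(V(K)\cup W\cup I')-y$ from all edges of $G$ incident with $I'$ and all admissible rim edges not incident with $y$. There are at least $k-26$ edges of the second kind.
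The graph $\Gamma$ is planar, being a subgraph of $G-g-y$.

Each triangle of $\Gamma$ consists of a vertex of $I'$ and an admissible rim edge. Let $t_v$ be the number of triangles containing $v\in I'$.
If $d_G(v)=3$, then $t_v=0$ by Step 2.
If $d_G(v)\ge4$, then $t_v\le d_G(v)-2$. Indeed, otherwise all neighbors of $v$ would lie in one part, and $v$ would form a local bridge, contrary to Lemma~\ref{choice}(i).
In both cases $d_G(v)-2-t_v/2\ge1$.
By (P5),
\[
k-26+\sum_{v\in I'}d_G(v)\le 2\bigl(k+|W|+|I'|\bigr)-4+\sum_{v\in I'}\frac{t_v}{2}.
\]
Hence $|I'|\le k+2|W|+22$. Substituting in \eqref{eqn} proves Step 3.

\medskip
Combining Step 3, inequality \eqref{eqk} and Step 1, we obtain
\[
|V(G)|\le 4|N_1|+3|N_0|+70+d_G(y)\le 429+70=499. \qedhere
\]
\end{proof}

\section{A Helly-type interpretation}\label{hellysec}

By Kuratowski's theorem, a non-planar graph is apex exactly when all its Kuratowski subgraphs have a common vertex.
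The partition of Section~\ref{frame} shows that it is enough to examine a few of them at a time.

\begin{theorem}\label{helly}
A graph is apex if and only if every non-empty collection of at most $25$ of its Kuratowski subgraphs has a common vertex.
\end{theorem}

\begin{proof}
An apex lies in every Kuratowski subgraph, which proves one direction.

For the other, let $G^*$ be a non-apex graph, and let $G$ be an apex obstruction that is a minor of $G^*$.
If $G$ is not $3$-connected, choose for each of its at most $16$ vertices a Kuratowski subgraph missing it.
If $G$ is $3$-connected, take $K$ and, for each of its at most $24$ parts, a Kuratowski subgraph missing that part.
In both cases we have at most $25$ Kuratowski subgraphs of $G$ with no common vertex.

The vertices of $G$ correspond to disjoint connected sets in $G^*$.
For each chosen subgraph, the sets corresponding to its vertices together induce a non-planar subgraph of $G^*$. Choose a Kuratowski subgraph there.
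These Kuratowski subgraphs of $G^*$ have no common vertex.
\end{proof}

The number $25$ cannot be replaced by $9$.
The Petersen graph is not apex, and deleting any vertex from it leaves a subdivision of $K_{3,3}$. So each of its Kuratowski subgraphs misses at most one of its ten vertices, and any nine of them meet.
The best constant in Theorem~\ref{helly} therefore lies between $10$ and $25$.
Likewise, by the examples in \cite{JK} and Theorem~\ref{main}, the largest apex obstruction has between $16$ and $499$ vertices. Both exact values remain open.

\end{document}
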